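\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremcit}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Brezis--Nirenberg problem in low dimensions]{An elementary approach to nodal radial solutions of the Brezis--Nirenberg problem in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions with $m\ge2$ nodal zones of
\[
-\Delta u=|u|^{2^*-2}u+\la u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
in the unit ball of $\R^N$, $3\le N\le6$. Their blow-up as $\la$ tends to a concentration value $\bar\la$ was described by Amadori, Gladiali, Grossi, Pistoia and Vaira. We give a short proof of this description, the same in all four dimensions, based on Gronwall's inequality and Sturm comparison. The proof removes the nondegeneracy assumption made for $N=6$, and it corrects some of the original formulas. In particular, for $N=6$ the parameter tends to $\bar\la$ from below, for every $m$.
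\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge 3$, and $2^*=\frac{2N}{N-2}$. Since the work of Brezis and Nirenberg \cite{BN} on positive solutions, it has been known that the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=|u|^{2^*-2}u+\la u&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}\qquad \la>0,
\end{equation}
is very sensitive to the dimension. For nodal radial solutions the special dimensions are $3\le N\le6$, and we consider only these.

Fix $m\ge2$. We write $u_\la$ for any radial solution of \eqref{P} with $m$ nodal zones and $u_\la(0)>0$, so that $\|u_\la\|_\infty=u_\la(0)$. We let $r_\la$ be its first zero and
\[
M_\la=\max_{r_\la\le|x|\le1}|u_\la(x)|.
\]
The radial Dirichlet eigenvalues of $-\Delta$ in $B$ are $\mu_1<\mu_2<\cdots$. Limits are taken along arbitrary sequences of solutions, and $a\sim b$ means $a/b\to1$. Atkinson, Brezis and Peletier found the values of $\la$ at which blow-up occurs; see also \cite{IP}.

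\begin{theoremcit}[\cite{ABP,AP}]\label{ABP}
If $\|u_\la\|_\infty\to\infty$, then $\la\to\bar\la$, where $\bar\la=\big(\frac{2m-1}2\pi\big)^2$ for $N=3$, $\bar\la=\mu_{m-1}$ for $N=4,5$, and $\bar\la\in(0,\mu_{m-1})$ for $N=6$.
\end{theoremcit}

Two questions remain.

\smallskip
\emph{Question 1. How do $\|u_\la\|_\infty$, $r_\la$, $M_\la$ and the profile of $u_\la$ depend on $\la-\bar\la$?}

\smallskip
\emph{Question 2. From which side does $\la$ approach $\bar\la$?}
\smallskip

Gazzola and Grunau \cite{GG} answered the second one for $N=4,5$. Both were treated for $3\le N\le6$ by Amadori, Gladiali, Grossi, Pistoia and Vaira \cite{AGGPV}. Their proof starts from the sharp asymptotics of positive solutions \cite{BP,Han}. For $N=6$ it goes on with a Lyapunov--Schmidt construction, a third order expansion of the reduced energy and a uniqueness argument. It also needs a limit solution to be nondegenerate, which is taken from \cite{Sri} if $m=2$ and is assumed if $m>2$.

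Our proof uses none of these tools, nor Theorem \ref{ABP}. We subtract a bubble from the solution of the Cauchy problem and bound the difference by Gronwall's inequality. The difference then solves a linear equation whose source is concentrated near the origin. Away from the origin, such a source acts as a change of the initial value, and this change is an elementary integral.

The three theorems below correspond to Theorems 1.1--1.3 of \cite{AGGPV} and cover all their assertions. Some of those assertions are not correct as printed, and we prove them in corrected form. Remark \ref{differences} lists the differences and their causes.

\medskip
\noindent{\bf The case $N=3$.} Here the first nodal zone does not shrink, and the limit profile is a Green function.

\begin{theorem}\label{T3}
Let $N=3$. If $\|u_\la\|_\infty\to\infty$, then $\la\to\bar\la=\big(\frac{2m-1}{2}\pi\big)^2$ from above, and
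\begin{gather*}
\|u_\la\|_\infty\sim\sqrt[4]3\,(2m-1)\sqrt{\frac{\pi^3}{2(\la-\bar\la)}},\qquad
r_\la-\frac1{2m-1}\sim\frac{4(m-1)}{\pi^2(2m-1)^3}(\la-\bar\la),\\
\frac{u_\la(x)}{\sqrt{\la-\bar\la}}\to\frac{\sqrt[4]3}{2m-1}\sqrt{\frac2{\pi^3}}\;\frac{\cos(\sqrt{\bar\la}\,|x|)}{|x|}
\quad\text{in }C^1_{\loc}(\bar B\setminus\{0\}).
\end{gather*}
\end{theorem}

\medskip
\noindent{\bf The case $N=4,5$.} Put $\mu=\mu_{m-1}$, let $\psi$ be the corresponding radial eigenfunction with $\psi(0)=-1$, and set
\[
a_1=\int_0^1r^{N-1}\psi^2\,dr,\qquad a_2=\int_0^1r^{N-1}|\psi|^{2^*}dr.
\]

\begin{theorem}\label{T45}
Let $N=4$ or $5$. Then $\|u_\la\|_\infty\to\infty$ if and only if $r_\la\to0$. In this case $\la\to\mu$ and $u_\la/M_\la\to\psi$ in $C^1_{\loc}(\bar B\setminus\{0\})$.

If $N=4$, then $\la\to\mu$ from above and, with the constant $K_m>0$ given in \eqref{Km},
\[
\|u_\la\|_\infty\sim K_m\exp\Big(\frac4{\mu a_1(\la-\mu)}\Big),\qquad
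r_\la^2\sim\frac{a_1}2(\la-\mu),\qquad
M_\la\|u_\la\|_\infty\sim\frac{16}{a_1(\la-\mu)}.
\]

If $N=5$, then $\la\to\mu$ from below and, with $\omega=\frac{a_1}{a_2}(\mu-\la)$,
\[
\|u_\la\|_\infty\sim\Big(\frac{5\pi\mu}8\Big)^3\omega^{-9/4},\qquad
r_\la\sim\frac{8\sqrt3}{\pi\mu\sqrt5}\,\omega^{1/2},\qquad
M_\la\sim\omega^{3/4}.
\]
\end{theorem}

\medskip
\noindent{\bf The case $N=6$.} Now the limit problem is nonlinear. A scaling argument (see Section \ref{s4}) shows that there is exactly one pair $(\bar\la,\bar u)$, with $\bar\la>0$ and $\bar u$ radial with $m-1$ nodal zones, such that
\begin{equation}\label{limit}
-\Delta\bar u=|\bar u|\bar u+\bar\la\bar u\ \text{ in }B,\qquad \bar u=0\ \text{ on }\partial B,\qquad\bar u(0)=-\bar\la/2.
\end{equation}
The rates involve the radial solution $v_0$ of
\begin{equation}\label{v0}
\mathcal Lv_0:=-\Delta v_0-(\bar\la+2|\bar u|)v_0=\bar u\ \text{ in }B,\qquad v_0=0\ \text{ on }\partial B.
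\end{equation}
Let $U_\de(x)=24\de^2(\de^2+|x|^2)^{-2}$, and let $PU_\de=U_\de-U_\de(1)$ be its projection onto $H^1_0(B)$.

\begin{theorem}\label{T6}
Let $N=6$. For every $m\ge2$, the operator $\mathcal L$ has trivial kernel in $H^1_{0,\rm rad}(B)$, so that $v_0$ is well defined, and
\[
\nu:=1+2v_0(0)>0.
\]
Moreover $\|u_\la\|_\infty\to\infty$ if and only if $r_\la\to0$. In this case $\la\to\bar\la$ from below, $M_\la\to\bar\la/2$, $u_\la\to\bar u$ in $C^1_{\loc}(\bar B\setminus\{0\})$, and
\begin{equation}\label{rates6}
\|u_\la\|_\infty\sim\frac{128\,\bar\la^3}{\nu^2(\bar\la-\la)^2},\qquad
r_\la\sim\frac{\sqrt{3\nu}}{\bar\la}\,(\bar\la-\la)^{1/2}.
\end{equation}
Finally $u_\la=\bar u+(\la-\bar\la)v_0+PU_{\de_\la}+\phi_\la$, where
\begin{equation}\label{exp6}
\frac{\de_\la}{\bar\la-\la}\to d=\frac{\sqrt3\,\nu}{4\bar\la^{3/2}},\qquad
\|\phi_\la\|_{H^1_0(B)}=O\big((\bar\la-\la)^2|\log(\bar\la-\la)|^{1/2}\big).
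\end{equation}
\end{theorem}

The expansion has the form obtained in \cite[Theorem 4.2]{AGGPV}, with the exponent $2/3$ of the logarithm lowered to $1/2$.

\begin{remark}\label{differences}
We compare with the arXiv version of \cite{AGGPV}; we have not checked the journal version. For $N=5$ the statements agree.

(i) For $N=3$ the orders and the sign agree, but the constants do not. In the proof of \cite[Theorem 1.1]{AGGPV} the limit of $(\la r_\la^2-\pi^2/4)/(\la-\bar\la)$ is evaluated as $\frac{4m-3}{(2m-1)^2}$, while the identity that precedes it gives $\frac1{2m-1}$. A factor $\pi^{-1/2}$ is also missing from the profile. Our blow-up rate matches that of the solutions constructed in \cite[Theorem 1.1]{LVWW}.

(ii) For $N=4$, it is stated in \cite{AGGPV} that $\|u_\la\|_\infty\sim16/(a_1(\la-\mu))$, and the rates of $r_\la$ and $M_\la$ are deduced from this. The proof uses the asymptotics of $u_\la'(r_\la)$ in place of those of $u'_\la(r_\la)/M_\la$. Restoring $M_\la$ gives our formula for $M_\la\|u_\la\|_\infty$. An exponential rate is also what is found in \cite{IV,HLWW} on more general domains.

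(iii) For $N=6$, the sign of $\la-\bar\la$ in \cite{AGGPV} is the opposite of ours. The constants in \eqref{rates6} appear there as $121/8$ and $4\sqrt{6/11}$ instead of $128$ and $\sqrt3$. There are two slips in the proof of \cite[Proposition 4.6]{AGGPV}. The term $I_4$ is correctly found to carry the factor $-\nu/2$, but it enters the reduced energy with the factor $\nu$. In $I_5$ the factor $\frac16$ in $\int_0^Rr^5dr=R^6/6$ is lost, so that $11/9$ should be $16/9$. After these two changes, the reduced energy of \cite{AGGPV} gives exactly our sign and our value of $d$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The reduction to a Cauchy problem is that of \cite{ABP}. Testing against the derivative of the bubble, as in Lemma \ref{inner}, is standard in reduction methods \cite{Rey}, and the splitting used for $N=3$ is close to that of \cite{DDM}. For $N=6$, the role of the scale $\sqrt\de$ was found in \cite{AGGPV,PV}, and our formula for $v_0$ comes from the proof of \cite[Proposition 4.7]{AGGPV}. Counting the zeros of the linearized solution is a classical way to prove nondegeneracy; see \cite{Kw}.
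\end{remark}

Section \ref{s2} contains three lemmas on radial functions. Theorems \ref{T3} and \ref{T45} are proved in Section \ref{s3}. Theorem \ref{T6} is proved in Section \ref{s4}, which does not depend on Section \ref{s3}.

\section{Notation and preliminary remarks}\label{s2}

Put $k=N-2$, $p=\frac{N+2}{N-2}$, $g(s)=|s|^{p-1}s$ and $f(s)=s+g(s)$. For functions of $t>0$ we write $\Delta y=y''+\frac{N-1}ty'$, and we call a solution \emph{regular} if it is $C^2$ up to $t=0$ with $y'(0)=0$. Let $y$ be the regular solution of
\begin{equation}\label{cauchy}
\Delta y+f(y)=0,\qquad y(0)=\gamma\ne0.
\end{equation}
The energy $\frac12y'^2+\int_0^yf$ is nonincreasing, so $y$ is global and $|y|\le|\gamma|$. Its zeros $T_1<T_2<\cdots$ are simple. Let $J$ be the regular solution of $\Delta J+J=0$, $J(0)=1$. Then $|J|\le1$ and the zeros of $J$ are the numbers $\sqrt{\mu_j}$. By Sturm comparison, each $T_j$ exists and $T_j<\sqrt{\mu_j}$.

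By scaling, the solutions $u_\la$ are exactly those given, for $\gamma>0$, by
\begin{equation}\label{scaling}
\la=T_m^2,\qquad u_\la(r)=\la^{k/4}y(\sqrt\la\,r),\qquad r_\la=T_1/T_m .
\end{equation}
Since $\la<\mu_m$, the condition $\|u_\la\|_\infty\to\infty$ implies $\gamma\to\infty$. Poincar\'e's inequality in the first nodal zone gives $\mu_1r_\la^{-2}\le\la+\|u_\la\|_\infty^{p-1}$, so $r_\la\to0$ implies $\|u_\la\|_\infty\to\infty$. It is therefore enough to study $y$ on the fixed interval $[0,L]$, $L=\sqrt{\mu_m}$, as $\gamma\to\infty$.

We compare $y$ with the bubble
\[
U(t)=\frac{\beta}{(\de^2+t^2)^{k/2}},\qquad\beta=\alpha\de^{k/2},\qquad\alpha=(Nk)^{k/4},
\]
which solves $\Delta U+U^p=0$. The parameter $\de=\de(\gamma)\to0$ will be chosen later. Throughout,
\[
w=y-U,\qquad\ell=|\log\de|,
\]
$\de$ is small, and constants $C$ do not depend on $\de$. The basic fact is that
\begin{equation}\label{key}
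\int_0^\infty tU^{p-1}dt=\int_0^\infty\frac{Nk\,\de^2t}{(\de^2+t^2)^2}\,dt=\frac{Nk}2
\end{equation}
does not depend on $\de$ either.

Call $\eta\in C^1[0,L]\cap C^2(0,L]$ \emph{admissible} if $\eta(0)=0$ and $t\Delta\eta$ is bounded. For such $\eta$, integration gives
\begin{equation}\label{volterra}
t\eta'(t)=\int_0^ts\Big(\frac st\Big)^k\Delta\eta\,ds,\qquad
\eta(t)=\frac1k\int_0^ts\Big(1-\Big(\frac st\Big)^k\Big)\Delta\eta\,ds.
\end{equation}

\begin{lemma}\label{gronwall}
Let $\eta=\eta_\de$ be admissible and $|\Delta\eta|\le e+C(1+U^{p-1}+|\eta|^{p-1})|\eta|$, where $e=e_\de\ge0$ and $\int_0^Lse\,ds\to0$. Then
\[
|\eta(t)|+t|\eta'(t)|\le C\int_0^tse\,ds\qquad\text{on }[0,L].
\]
\end{lemma}

\begin{proof}
As long as $|\eta|\le1$, \eqref{volterra} gives
\[
|\eta(t)|+t|\eta'(t)|\le2\int_0^tse\,ds+C\int_0^ts(1+U^{p-1})|\eta|\,ds,
\]
and the estimate follows from Gronwall's inequality and \eqref{key}. Its right-hand side tends to $0$, so $|\eta|$ never reaches $1$.
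\end{proof}

The next lemma says that a source $h$ concentrated near $0$ has the same effect as changing the initial value by $-\frac1k\int sh$.

\begin{lemma}\label{source}
Let $q\in C[0,L]$, and let $Z$ be the regular solution of $\Delta Z+qZ=0$, $Z(0)=1$. Let $\eta$ be admissible, $\Delta\eta+q\eta=-h$ and $c=\frac1k\int_0^Lsh\,ds$. Then
\[
t|\eta+cZ|+t^2|\eta'+cZ'|\le C\int_0^Ls^2|h|\,ds\qquad\text{on }[0,L],
\]
where $C$ depends only on $q$ and $L$.
\end{lemma}

\begin{proof}
Let $\xi=\eta+cZ$. Then $\xi-c$ is admissible and $\Delta\xi=-h-q\xi$. By \eqref{volterra},
\[
\xi(t)=\frac1k\int_0^Ls\min\Big\{1,\frac st\Big\}^kh\,ds-\frac1k\int_0^ts\Big(1-\Big(\frac st\Big)^k\Big)q\xi\,ds .
\]
Together with the formula for $t\xi'$, this gives $|\xi|+t|\xi'|\le\frac2t\int_0^Ls^2|h|\,ds+C\int_0^ts|\xi|\,ds$. Multiply by $t\le L$ and apply Gronwall's inequality to $t|\xi|$.
\end{proof}

For $N\ge4$, the last lemma recovers the nodal structure of $u_\la$ from the limit of $w$.

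\begin{lemma}\label{zeros}
Let $\Psi\in C^1[0,L]$ satisfy $|\Psi|\le\Psi(0)=1$, and let its first $m-1$ zeros $\tau_1<\dots<\tau_{m-1}<L$ be simple. Let $\kappa=\kappa(\de)\in(0,1]$ be such that $\rho:=(\beta/\kappa)^{1/k}\to0$. Assume that $|w|\le C\kappa$ on $[0,L]$, and that $w/\kappa+\Psi\to0$ both in $C^1_{\loc}(0,L]$ and uniformly on $[\sigma\rho,L]$, for each $\sigma>0$. Then $\la\to\bar\la:=\tau_{m-1}^2$ and
\[
r_\la\sim\frac\rho{\sqrt{\bar\la}},\qquad M_\la\sim\bar\la^{k/4}\kappa,\qquad
\frac{u_\la(r)}{M_\la}\to-\Psi(\sqrt{\bar\la}\,r)\ \text{ in }C^1_{\loc}(0,1].
\]
\end{lemma}

\begin{proof}
We have $U(\rho x)/\kappa=(x^2+\de^2/\rho^2)^{-k/2}$ and $\de/\rho=O(\sqrt\de)$. As $U$ decreases and $|w|\le C\kappa$, it follows that $y>0$ on $[0,\sigma\rho]$ for a small fixed $\sigma$. Also $y(\rho x)/\kappa\to x^{-k}-1$ locally uniformly for $x>0$. Hence $T_1\sim\rho$.

On $(T_1,T_2)$ we have $w<y<0$, so $|y|\le C$. Poincar\'e's inequality on this annulus gives $\mu_1T_2^{-2}\le C$. Thus $T_2>t_0$ for some fixed $t_0\in(0,\tau_1)$. Since $y/\kappa\to-\Psi$ in $C^1_{\loc}(0,L]$, we get $T_{j+1}\to\tau_j$ for $1\le j\le m-1$.

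On $[T_1,t_0]$ we have $y/\kappa=U/\kappa-\Psi+o(1)$, and both $U/\kappa$ and $\Psi$ lie in $[0,1+o(1)]$. So $|y|\le(1+o(1))\kappa$ there, and hence on $[T_1,L]$. On the other hand $|y(t)|/\kappa\to\Psi(t)$ for every fixed $t\in(0,t_0)$, and $\Psi(0)=1$. Therefore $\max_{[T_1,T_m]}|y|\sim\kappa$, and we conclude by \eqref{scaling}.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T45}}\label{s3}

Let $N\le5$. We choose $\de$ so that $U(0)=\gamma$, and we put $\theta=\gamma\de^2=\alpha\de^{(6-N)/2}$. Then $w$ is admissible and
\begin{equation}\label{eqw}
\Delta w+w=-U-D,\qquad D=g(U+w)-U^p .
\end{equation}
To apply Lemma \ref{source} we need two moments of $D$.

\begin{lemma}\label{inner}
We have $|w(t)|\le C\int_0^tsU\,ds$ on $[0,L]$, and
\[
\int_0^Lt^2|D|\,dt=O(\theta\sqrt\de),\qquad
\frac1\theta\int_0^LtD\,dt\to
\begin{cases}1-\pi&\text{if }N=3,\\-1&\text{if }N=4,\\ \frac\pi8-1&\text{if }N=5.\end{cases}
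\]
\end{lemma}

\begin{proof}
Since $|D|\le C(U^{p-1}|w|+|w|^p)$, Lemma \ref{gronwall} applies with $e=U$ and gives
\[
|w|+t|w'|\le C\int_0^tsU\,ds=C\theta\int_0^{t/\de}\frac{x\,dx}{(1+x^2)^{k/2}}\le C\min\Big\{\frac{\theta t}\de,\sqrt\de\Big\}.
\]
Consequently
\begin{equation}\label{moments}
|w|^p\le C\de^{p/2}\le C\theta\sqrt\de,\qquad
\int_0^LtU^{p-1}|w|\,dt\le C\theta,\qquad
\int_0^Lt^2U^{p-1}|w|\,dt\le C\theta\de\ell .
\end{equation}
This proves the bound on $\int t^2|D|$. Let $R=D-pU^{p-1}w$. For every $\sigma>0$ we have $|R|\le\sigma U^{p-1}|w|+C_\sigma|w|^p$, so \eqref{moments} also gives $\int_0^Lt|R|\,dt=o(\theta)$.

Now set
\[
\zeta=\frac{t^2-\de^2}{(\de^2+t^2)^{N/2}},\qquad\chi=t^{-k}-\zeta,\qquad\text{so that}\quad t^k|\zeta|\le1,\quad t^k|\chi|\le\frac{C\de^2}{\de^2+t^2}.
\]
As $\zeta$ is a multiple of $\partial_\de U$, we have $\Delta\chi=pU^{p-1}\zeta$. By \eqref{eqw},
\[
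\big(t^{N-1}(w\chi'-w'\chi)\big)'=tD+t^{N-1}(\chi U+\chi w-\zeta R).
\]
Integrate over $(0,L)$. The boundary term vanishes at $0$, because $w(0)=0$, and it is $O(\de^{5/2})$ at $L$. The terms with $\chi w$ and $\zeta R$ contribute $O(\de^{5/2}\ell)$ and $o(\theta)$. All of these are $o(\theta)$, so
\[
\frac1\theta\int_0^LtD\,dt=-\frac1\theta\int_0^Lt^{N-1}\chi U\,dt+o(1)\to
\int_0^\infty\Big(\frac{x^{N-1}(x^2-1)}{(1+x^2)^{N-1}}-\frac x{(1+x^2)^{k/2}}\Big)dx .
\]
A primitive of the integrand is $x-2\arctan x+\frac x{1+x^2}-\sqrt{1+x^2}$ for $N=3$, and $\frac3{2(1+x^2)}-\frac1{2(1+x^2)^2}$ for $N=4$. For $N=5$ the integral equals $\frac{5\pi}{32}-\frac\pi{32}-1$.
\end{proof}

In the rest of this section Lemma \ref{source} is used with $q=1$ and $Z=J$.

\subsection{The case $N=3$}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $J=\sin t/t$ and $\theta=\beta\de$. The function $\eta=w-\beta(\cos t-1)/t$ is admissible, and $\Delta\eta+\eta=-h$ with $h=(U-\beta/t)+D$. We have
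\[
\int_0^Lt\Big(U-\frac\beta t\Big)dt=\beta\big(\sqrt{\de^2+L^2}-\de-L\big)\sim-\theta,\qquad
\int_0^Lt^2\Big|U-\frac\beta t\Big|dt=O(\theta\de\ell).
\]
By Lemmas \ref{inner} and \ref{source}, $\eta/\theta\to\pi J$ in $C^1_{\loc}(0,L]$. In other words,
\begin{equation}\label{y3}
ty(t)/\beta=\cos t+\pi\de\sin t+o(\de)\qquad\text{in }C^1_{\loc}(0,L].
\end{equation}
Since $|w|\le C\beta t$ and $U\ge\beta/(\de+t)$, $y$ is positive on a fixed neighbourhood of $0$. Hence \eqref{y3} gives $T_j=(j-\frac12)\pi+\pi\de+o(\de)$ for $j\le m$. With $n=2m-1$, we obtain
\[
\la-\bar\la\sim n\pi^2\de,\qquad r_\la-\frac1n\sim\frac{2(n-1)}{n^2}\,\de .
\]
The theorem follows by inserting $\gamma=\sqrt[4]3\,\de^{-1/2}$, $\beta=\sqrt[4]3\,\de^{1/2}$ and \eqref{y3} into \eqref{scaling}.
\end{proof}

\subsection{The case $N=4,5$}

\begin{proof}[Proof of Theorem \ref{T45} for $N=5$]
Here $\beta=\theta\de$, $\int_0^LtU\,dt\sim\theta$ and $\int_0^Lt^2U\,dt=O(\theta\de\ell)$. Put $\kappa=\pi\theta/24$. Lemmas \ref{inner} and \ref{source}, with $\eta=w$ and $h=U+D$, give $|w|\le C\kappa$, $c\sim\kappa$ and
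\[
|w/\kappa+J|+t|w'/\kappa+J'|\le o(1)+C\sqrt\de/t .
\]
Since $\rho=(24\de/\pi)^{1/3}$ is much larger than $\sqrt\de$, Lemma \ref{zeros} applies with $\Psi=J$. Thus $\la\to\mu$, $r_\la\to0$, $u_\la/M_\la\to\psi$, and
\begin{equation}\label{rel5}
\|u_\la\|_\infty M_\la^3\sim\mu^3\gamma\kappa^3=\Big(\frac{5\pi\mu}8\Big)^3,\qquad
\frac{r_\la^3}{M_\la^2}\sim\frac{\rho^3}{\mu^3\kappa^2}=\Big(\frac{8\sqrt3}{\pi\mu\sqrt5}\Big)^3 .
\end{equation}
The convergence $u_\la/M_\la\to\psi$ also holds in $L^{7/3}(B)$, because $w/\kappa$ is bounded and $\int_0^Lt^4(U/\kappa)^{7/3}dt=O(\de^{1/3})$. Testing \eqref{P} with $\psi$ gives $(\mu-\la)\int_Bu_\la\psi=\int_Bg(u_\la)\psi$, whence $(\mu-\la)a_1\sim a_2M_\la^{4/3}$. Together with \eqref{rel5}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T45} for $N=4$]
Here $\theta=\beta=\sqrt8\,\de$. The source $U$ produces a logarithm, which we remove first. The function $G=(J+tJ'-1)/t^2$ is smooth. Let $H$ be the regular solution of $\Delta H+H=G$, $H(0)=0$, and put
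\[
W=H-\tfrac14J\log(1+t^2/\de^2),\qquad\eta=w-\beta W .
\]
Since $\Delta\log(\de^2+t^2)=\frac4{\de^2+t^2}+\frac{4\de^2}{(\de^2+t^2)^2}$, we find $\Delta\eta+\eta=-h$ with
\[
h=D-\frac{\beta\de^2J}{(\de^2+t^2)^2}+\frac{\beta\de^2G}{\de^2+t^2}.
\]
By Lemma \ref{inner}, $\int_0^Lth\,dt\sim-\frac32\beta$ and $\int_0^Lt^2|h|\,dt=O(\beta\sqrt\de)$. Lemma \ref{source} provides numbers $b_\de\to\frac34$ such that
\begin{equation}\label{w4}
w/\beta=W+b_\de J+O(\sqrt\de/t),
\end{equation}
with error $O(\sqrt\de/t^2)$ for the derivatives. Take $\kappa=\beta\ell/2$, so that $\rho^2=2/\ell$. Then $|w|\le C\kappa$ by Lemma \ref{inner}, and $\log(1+t^2/\de^2)=2\ell+O(\log\ell)$ on $[\sigma\rho,L]$. Hence Lemma \ref{zeros} applies with $\Psi=J$. Thus $\la\to\mu$, $u_\la/M_\la\to\psi$, and
\begin{equation}\label{rel4}
r_\la^2\sim\frac2{\mu\ell},\qquad M_\la\|u_\la\|_\infty\sim\mu\kappa\gamma=4\mu\ell,\qquad\|u_\la\|_\infty=\sqrt{8\la}\,e^{\ell}.
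\end{equation}

It remains to express $\ell$ in terms of $\la$. The function $\Gamma=t^{-2}-\frac12J\log t+H$ solves $\Delta\Gamma+\Gamma=0$, and its behaviour at $0$ gives $t^3(\Gamma J'-\Gamma'J)=2$. In particular $\Gamma(\sqrt\mu)\neq0$. By \eqref{w4}, the condition $y(\sqrt\la)=0$ reads
\[
(\ell/2-b_\de)J(\sqrt\la)=\Gamma(\sqrt\la)+O(\sqrt\de).
\]
Hence $1/J(\sqrt\la)=O(\ell)$ and $\ell=\frac32+2\Gamma(\sqrt\la)/J(\sqrt\la)+o(1)$. As a function of $\la$, the term $2\Gamma(\sqrt\la)/J(\sqrt\la)$ has a simple pole at $\mu$, with residue
\[
\frac{4\sqrt\mu\,\Gamma(\sqrt\mu)}{J'(\sqrt\mu)}=\frac8{\mu J'(\sqrt\mu)^2}=\frac4{\mu a_1}.
\]
Here we used Rellich's identity $2\mu a_1=\psi'(1)^2$. If $c_m$ is the constant term of the Laurent expansion at this pole, then
\[
\ell=\frac4{\mu a_1(\la-\mu)}+\frac32+c_m+o(1).
\]
Since $\ell\to+\infty$, we get $\la>\mu$. The rates follow from \eqref{rel4}, with
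\begin{equation}\label{Km}
K_m=\sqrt{8\mu}\;e^{3/2+c_m}.\qedhere
\end{equation}
\end{proof}

\section{The case $N=6$}\label{s4}

Now $f(s)=s+|s|s$ and $U=24\de^2(\de^2+t^2)^{-2}$. Let $Y$ and $Z$ be the regular solutions of
\[
\Delta Y+f(Y)=0,\quad Y(0)=-\tfrac12,\qquad\qquad\Delta Z+(1+2|Y|)Z=0,\quad Z(0)=1 .
\]
Let $\tau_1<\tau_2<\cdots$ be the zeros of $Y$, and put $\tau=\tau_{m-1}<L$. By scaling, the only solution of \eqref{limit} is $\bar\la=\tau^2$, $\bar u(r)=\bar\la Y(\tau r)$.

We choose $\de$ so that $U(0)=\gamma+\frac12$. Then $\eta=y-U-Y$ is admissible. The following proposition takes the place of the Lyapunov--Schmidt reduction.

\begin{proposition}\label{main}
We have $|\eta|\le C\de$ on $[0,L]$, and $\eta/\de\to-\frac2{\sqrt3}Z$ in $C^1_{\loc}(0,L]$.
\end{proposition}

\begin{proof}
For $a\ge0$ and $b\in\R$ let $F(a,b)=f(a+b)-a^2-f(b)$. Since $f'(s)=1+2|s|$,
\begin{equation}\label{elem}
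|\partial_bF(a,b)|\le2a,\qquad|f(b+s)-f(b)-f'(b)s|\le s^2 .
\end{equation}
The value $b=-\frac12$ is special because $F(\cdot,-\frac12)$ is bounded:
\[
E(a):=F(a,-\tfrac12)=\begin{cases}2a(1-a)&\text{if }0\le a\le\frac12,\\ \frac12&\text{if }a\ge\frac12.\end{cases}
\]
The function $w=Y+\eta$ solves $\Delta w+f(w)=-F(U,w)$, and $|w+\frac12|\le Ct^2+|\eta|$. So \eqref{elem} gives
\begin{equation}\label{eq6}
\Delta\eta+(1+2|Y|)\eta=-h,\qquad|h-E(U)|\le Ct^2U+2U|\eta|+\eta^2 .
\end{equation}
In the variable $x=(\de^2+t^2)/(4\sqrt3\,\de)$ we have $U=1/(2x^2)$ and $t\,dt=2\sqrt3\,\de\,dx$. Therefore
\begin{equation}\label{mass}
\int_0^LtE(U)\,dt\sim2\sqrt3\,\de\Big(\frac12+\int_1^\infty\Big(\frac1{x^2}-\frac1{2x^4}\Big)dx\Big)=\frac{8\de}{\sqrt3}.
\end{equation}
Also $0\le E(U)\le C\min\{1,\de^2t^{-4}\}$, so $\int_0^Lt^2E(U)\,dt=O(\de^{3/2})$.

Since $t^2U\le6$ and $\int_0^Lt^3U\,dt=O(\de^2\ell)$, the function $e=E(U)+Ct^2U$ is bounded and $\int_0^Lte\,dt=O(\de)$. Lemma \ref{gronwall} yields $|\eta|\le C\min\{t^2,\de\}$. Inserting this into \eqref{eq6}, we get
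\[
\int_0^Lt|h-E(U)|\,dt\le C\int_0^Lt(t^2U+\de^2)\,dt=O(\de^2\ell).
\]
Thus $\frac14\int_0^Lth\,dt\sim\frac2{\sqrt3}\de$ by \eqref{mass}, and $\int_0^Lt^2|h|\,dt=O(\de^{3/2})$. Lemma \ref{source} concludes the proof.
\end{proof}

\subsection{Nondegeneracy of the limit solution}

We need the sign of $Z$ at the zeros of $Y$. It follows from a pointwise bound on $Y$.

\begin{lemma}\label{bound}
We have $t^2|Y(t)|<\frac{15}8$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $X=-Y$, $v=t^2X$ and $b=\frac{15}8$. On $(0,\tau_1)$ the function $X$ is positive and decreasing, and $-t^5X'=\int_0^ts^5f(X)\,ds$ gives
\[
\frac t6X(1+X)\le-X'\le\frac t6f\Big(\frac12\Big)=\frac t8 .
\]
Integrating the first inequality, we get $1/X\ge3e^{t^2/12}-1\ge2+\frac{t^2}4+\frac{t^4}{96}$. Hence
\[
\frac1v\ge\frac14+\frac2{t^2}+\frac{t^2}{96}\ge\frac14+\frac1{\sqrt{12}}>\frac8{15}\qquad\text{on }(0,\tau_1).
\]
The second inequality gives $X\ge\frac12-\frac{t^2}{16}$ and $v'=t(2X+tX')\ge t(1-t^2/4)$. So a maximum point $t_1$ of $v$ in $(0,\tau_1)$ satisfies $t_1\ge2$.

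Suppose that $|v|$ takes the value $b$, for the first time at $t_2>\tau_1$. Since $t(tv')'+(t^2-4)v+|v|v=0$, the function
\[
Q=(tv')^2+(t^2-4)(v^2-b^2)+\tfrac23(|v|^3-b^3)
\]
satisfies $Q'=2t(v^2-b^2)<0$ on $(t_1,t_2)$. But $Q(t_1)<0\le Q(t_2)$, a contradiction.
\end{proof}

\begin{proposition}\label{nondeg}
For every $j\ge1$ we have $Y'(\tau_j)Z(\tau_j)<0$.
\end{proposition}

\begin{proof}
The functions $z_1=t^{5/2}Y$ and $z_2=t^{5/2}Z$ solve
\[
z_i''+\Big(1+i|Y|-\frac{15}{4t^2}\Big)z_i=0,\qquad i=1,2.
\]
We apply Sturm's comparison theorem three times. The point $t=0$ may be counted as a zero, since all the Wronskians involved vanish there.

First, $S=(3t^{-2}-1)\sin t-3t^{-1}\cos t$ solves $S''+(1-6t^{-2})S=0$ and is $O(t^3)$ at $0$. Its values at $\pi,2\pi,\dots$ alternate in sign, so it has at least $j$ zeros in $(0,(j+1)\pi)$. Comparing $z_1$ with $S$ gives $\tau_j<(j+1)\pi$.

Second, by Lemma \ref{bound} the coefficient in the equation for $z_2$ is less than $1$. Consecutive zeros of $z_2$ are therefore more than $\pi$ apart, and $Z$ has at most $j$ zeros in $(0,\tau_j]$.

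Third, comparing $z_2$ with $z_1$ shows that $Z$ vanishes in each of the $j$ intervals $(0,\tau_1),\dots,(\tau_{j-1},\tau_j)$.

Hence $Z(\tau_j)\ne0$, and $Z$ changes sign exactly $j$ times in $(0,\tau_j)$. So $Z(\tau_j)$ has the sign of $(-1)^j$, while $Y'(\tau_j)$ has the sign of $(-1)^{j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T6}}

\emph{The function $v_0$.} A radial element of the kernel of $\mathcal L$ is a multiple of $Z(\tau r)$, and $Z(\tau)\ne0$ by Proposition \ref{nondeg}. By the Fredholm alternative, $\mathcal L$ is an isomorphism from $H^1_{0,\rm rad}(B)$ onto its dual. Differentiating the equation of $Y$ gives $(\Delta+1+2|Y|)(Y+\frac t2Y')=-Y$. Hence the solution of \eqref{v0} is
\[
v_0(r)=\Big(Y+\frac t2Y'-\frac{\tau Y'(\tau)}{2Z(\tau)}Z\Big)\Big|_{t=\tau r},
\qquad\text{and}\qquad\nu=1+2v_0(0)=-\frac{\tau Y'(\tau)}{Z(\tau)}>0 .
\]

\emph{The limits and the rates.} By Proposition \ref{main}, Lemma \ref{zeros} applies with $\kappa=\frac12$, $\Psi=-2Y$ and $\rho^2=4\sqrt3\,\de$. It gives $\la\to\bar\la$, $M_\la\to\bar\la/2$, $u_\la\to\bar u$ and $r_\la^2\sim4\sqrt3\,\de/\bar\la\to0$. By Proposition \ref{main} again, the condition $y(\sqrt\la)=0$ reads
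\[
(Y'(\tau)+o(1))(\sqrt\la-\tau)=\frac2{\sqrt3}Z(\tau)\,\de+o(\de).
\]
Therefore
\[
\e:=\la-\bar\la\sim\frac{4\tau Z(\tau)}{\sqrt3\,Y'(\tau)}\,\de=-\frac{4\bar\la}{\sqrt3\,\nu}\,\de<0 .
\]
Put $\de_\la=\de/\sqrt\la$. Since $\|u_\la\|_\infty=\la\gamma\sim24/\de_\la^2$, we obtain \eqref{rates6} and the first part of \eqref{exp6}.

\emph{The remainder.} Write $V=U_{\de_\la}$, so that $V(r)=\la U(\sqrt\la\,r)$. Then $0\le PV\le V$ and $V-PV=O(\de^2)$. Let $\xi=u_\la-PV-\bar u$ and $\phi_\la=\xi-\e v_0$. From $|\eta|\le C\de$ and $\e=O(\de)$ we get $|\xi|\le C\de$ in $B$. The equations of $u_\la$, $PV$, $\bar u$ and $v_0$ give
\[
\mathcal L\phi_\la=\big[g(PV+\bar u+\xi)-V^2-g(\bar u+\xi)\big]+\big[g(\bar u+\xi)-g(\bar u)-2|\bar u|\xi\big]+\la PV+\e\xi .
\]
The first bracket equals $F(PV,\bar u+\xi)-F(PV,0)+(PV)^2-V^2$. By \eqref{elem}, it is $O(V)$, and the second bracket is $O(\de^2)$. Thus $|\mathcal L\phi_\la|\le C(V+\de^2)$. By the invertibility of $\mathcal L$ and Hardy's inequality,
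\[
\|\phi_\la\|^2_{H^1_0(B)}\le C\int_B|x|^2|\mathcal L\phi_\la|^2dx
\le C\de^4\Big(1+\int_0^1\frac{r^7\,dr}{(\de_\la^2+r^2)^4}\Big)\le C\de^4\ell .
\]
This is the second part of \eqref{exp6}, and the proof is complete.\qed

\end{document}
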